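\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ml}{\boldsymbol\lambda}
\newcommand{\me}{\boldsymbol\eta}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The range of exponents for compensated compactness]{On the range of exponents for compensated compactness in the $L^p-L^q$ setting}
\author{Claude}
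\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a form that vanishes on the kernels of the symbols of differential constraints is weakly continuous along a pair of sequences bounded in $L^p(\R^d)$ and $L^q(\R^d)$, $1/p+1/q\le 1$. The constraints may have variable coefficients and fractional orders, and no rank condition is imposed. We prove weak continuity for $\min\{p,q\}\ge 2n/(n+3)$, where $n=d-1$ for isotropic and $n=d$ for anisotropic constraints. For $1/p+1/q=1$ this range is exact. We also show that for every $p<2$ weak continuity fails for a first order system as soon as $d>24p/(2-p)$, even if the second sequence is bounded in $L^\infty$. This answers a question of Mi\v sur and Mitrovi\'c. The proofs use $H$-distributions, an endpoint multiplier estimate and the Talbot effect.
\end{abstract}

\maketitle

\section{Introduction}

Approximate solutions to a nonlinear partial differential equation usually converge only weakly, and weak limits do not commute with products. The compensated compactness theory of Murat and Tartar \cite{Mur,Tar} identifies products which do pass to the limit, because the differential relations satisfied by the factors exclude the harmful oscillations. In $L^2$ the criterion is algebraic: the quadratic form has to vanish on the kernels of the symbol. The proof rests on the Plancherel theorem, and we ask what remains of the criterion when one factor is not square integrable.

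Let us fix the setting. For $\alpha\in(0,\infty)^d$ put
\[
\delta_\tau\xi=(\tau^{1/\alpha_1}\xi_1,\dots,\tau^{1/\alpha_d}\xi_d),\qquad d_\alpha=\sum_k1/\alpha_k,
\]
and define $\rho(\xi)>0$ by $|\delta_{1/\rho(\xi)}\xi|=1$. The function $\rho$ is real analytic on $\R^d\setminus\{0\}$. We write $\hat u(\xi)=\int e^{-2\pi ix\cdot\xi}u(x)\,dx$, and $\A_\psi$ is the multiplier operator with symbol $\psi$. The anisotropic Sobolev space $W^{-\alpha;p}(\R^d)$ has the norm $\|\A_{1/(1+\rho)}f\|_p$.

Let $\Gamma\subset[0,\infty)^d$ be a finite set on which $\sum_k\gamma_k/\alpha_k=1$, and let $\pa^\gamma$ have the symbol $(2\pi i\xi)^\gamma=\prod_k(2\pi i\xi_k)^{\gamma_k}$, with principal values of the powers. For complex matrices $A_\gamma(x)$ with $N$ columns, set
\begin{equation}\label{op}
\LL_A\uu=\sum_{\gamma\in\Gamma}\pa^\gamma(A_\gamma\uu),\qquad
A(x,\xi)=\sum_{\gamma\in\Gamma}(2\pi i\xi)^\gamma A_\gamma(x).
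\end{equation}
Define $\LL_B$ and $B(x,\xi)$ in the same way; $B=0$ is allowed. Finally, let
\[
\fq(x;\ml,\me)=\me^*Q(x)\ml,\qquad \ml,\me\in\C^N .
\]
For $1<p,q<\infty$ with $1/p+1/q\le1$, define $t$ by $1/p+1/q+1/t=1$. We use the following assumptions.
\begin{itemize}
\item[(A1)] The functions $\uu_r,\vv_r$ are supported in a fixed compact set, $\uu_r\rightharpoonup\uu$ in $L^p(\R^d;\C^N)$, and $\vv_r\rightharpoonup\vv$ in $L^q(\R^d;\C^N)$.
\item[(A2)] The entries of $A_\gamma,B_\gamma,Q$ belong to $L^t_{loc}(\R^d)$ if $t<\infty$, and are continuous if $t=\infty$.
\item[(A3)] The sequences $(\LL_A\uu_r)$ and $(\LL_B\vv_r)$ are precompact in $W^{-\alpha;p_1}$ and $W^{-\alpha;q_1}$, respectively, for some finite $p_1\ge q'$ and $q_1\ge p'$.
\end{itemize}
The \emph{standard consistency condition} requires that, for almost every $x$ (for every $x$ if $t=\infty$) and every $\xi\ne0$,
\begin{equation}\label{cons}
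A(x,\xi)\ml=0,\quad B(x,\xi)\me=0\quad\Longrightarrow\quad \fq(x;\ml,\me)=0 .
\end{equation}
For $A=B$, this says by polarisation that $\fq(x;\ml,\ml)$ vanishes on the wave cone $\bigcup_{\xi\neq0}\ker A(x,\xi)$. The desired conclusion is
\begin{equation}\label{goal}
\fq(x;\uu_r,\vv_r)\rightharpoonup \fq(x;\uu,\vv)\quad\text{in }\mathcal D'(\R^d).
\end{equation}

For $p,q\ge2$, results of this type follow from the theory of $H$-measures \cite{Ger,Tar2}. Panov \cite{Pan} treated ultra-parabolic constraints with discontinuous coefficients, and Li, Su and Zhu \cite{LSZ} recently gave a pseudodifferential $L^2$ version. For general exponents there is a well developed theory for operators of constant rank \cite{Mur2,GR,GRS}, but the $L^p$ estimate behind it fails without that hypothesis \cite{GR2}. The $H$-distributions of Antoni\'c and Mitrovi\'c \cite{AM} need no rank condition (see also \cite{Rin} for a related tool). With their help, Mi\v sur and Mitrovi\'c obtained the following theorem.

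\begin{theorem}\label{MMthm}\cite[Theorem 14]{MM}
Let $1/p+1/q<1$ and $\Gamma=\{\alpha_1e_1,\dots,\alpha_de_d\}$, where each $\alpha_k$ is an integer or exceeds $d$. Let the coefficients be real and lie in a Lebesgue space with exponent greater than $t$, with $Q=[q_{jm}]$ symmetric. Let real sequences satisfy {\rm(A1)} and $\LL_A\uu_r\to0$ in $W^{-\alpha;p}$. Suppose that the $H$-distribution $[\mu_{jm}]$ of $(\uu_r-\uu)$ and $(\vv_r-\vv)$ satisfies the strong consistency condition: its columns are annihilated by $A(x,\xi)$, and
\begin{equation}\label{strong}
\sum_{j,m}\langle\varphi q_{jm}\otimes1,\mu_{jm}\rangle\ge0,\qquad 0\le\varphi\in C_c^\infty(\R^d).
\end{equation}
Then the distributional limit of $\fq(x;\uu_r,\vv_r)$ is at least $\fq(x;\uu,\vv)$. Equality in \eqref{strong} gives \eqref{goal}.
\end{theorem}

The case $1/p+1/q=1$ is reached in \cite[Corollary 15]{MM} when $(\vv_r)$ is dominated by one $L^q$ function, which excludes concentrations. Condition \eqref{strong} is a hypothesis on the sequences themselves, since its left side is the limit of $\int\varphi\,\fq(x;\uu_r-\uu,\vv_r-\vv)\,dx$. Whether the standard consistency condition can take its place is left open at the end of \cite[Section 2]{MM}.

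The answer depends on the dimension. Put
\begin{equation}\label{pstar}
n=\begin{cases}d-1,&\alpha_1=\dots=\alpha_d,\\ d,&\text{otherwise},\end{cases}
\qquad\qquad p_*=\frac{2n}{n+3}.
\end{equation}
We prove that (A1)--(A3) and \eqref{cons} imply \eqref{goal} whenever $\min\{p,q\}\ge p_*$ (Theorem \ref{main}). The case $1/p+1/q=1$ is included, with no dominating function, and there the range is exact for every $d$ and $\alpha$ (Theorem \ref{conc}).

One might expect the restriction to disappear when $1/p+1/q<1$, since the products are then equi-integrable. It does not. If $1<p<2d/(d+24)$, then \eqref{goal} fails for a first order system with constant coefficients, with $(\vv_r)$ bounded in $L^\infty$ (Theorem \ref{osc}). Hence $p,q\ge2$ is precisely the range in which the standard condition suffices in all dimensions. For $1/p+1/q<1$ we do not find the exact threshold in each dimension; see Remark \ref{gap}.

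The positive result is proved in the next section. The last section contains the two counterexamples.

\section{The main result}

We shall split the $H$-distribution into fibres over the points $x$. Each fibre satisfies the constraints with frozen coefficients. It need not be a measure, so it may contain derivatives transversal to the sets where the rank of the symbol drops. However, it is continuous in the $L^p$ multiplier norm, and for $p\ge p_*$ this will be enough.

We write $\|\psi\|_{M_p}$ for the norm of $\A_\psi$ on $L^p$, and $X\lesssim Y$ for $X\le CY$. By the Marcinkiewicz theorem \cite[Chapter IV]{Ste}, a function $\psi$ which is smooth off the coordinate hyperplanes satisfies
\[
\|\psi\|_{M_p}\le C_{d,p}\max_{|\beta|\le d}\|\xi^\beta\pa^\beta\psi\|_\infty,\qquad 1<p<\infty.
\]
Call a function on $\R^d\setminus\{0\}$ \emph{invariant} if it is unchanged by all $\delta_\tau$. Let $\E_p$ be the closure of the smooth invariant functions in the $M_p$ norm. It is a separable Banach algebra. For $\zeta\in C_c^\infty(\R^d\setminus\{0\})$ put
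\[
\zeta^\natural(\xi)=\int_0^\infty\zeta(\delta_\tau\xi)\,\frac{d\tau}\tau .
\]
These are exactly the smooth invariant functions.

Let $\psi_\gamma=(2\pi i\xi)^\gamma/\rho$. Fix $\theta\in C_c^\infty(\R)$, real and equal to one near zero, and let $\theta_{k,\eps}=\theta(\eps^{-1}\xi_k\rho^{-1/\alpha_k})$, $0<\eps<1$. Each operator $\xi_j\pa_j$ multiplies $\xi_k\rho^{-1/\alpha_k}$ by a smooth invariant function. So the Marcinkiewicz theorem gives
\begin{equation}\label{flat}
\|\theta_{k,\eps}\|_{M_p}\lesssim1,\qquad \|\theta_{k,\eps}\psi_\gamma\|_{M_p}\lesssim\eps^{\gamma_k}.
\end{equation}
In particular, $\psi_\gamma=\lim_{\eps\to0}\psi_\gamma\prod_{k:\gamma_k>0}(1-\theta_{k,\eps})$ belongs to every $\E_p$. The same statements hold for $\overline{\psi_\gamma}$.

We need a form of the first commutation lemma \cite{Tar2,AM}.

\begin{lemma}\label{comm}
Let $1<p<\infty$ and $\varphi\in C_c(\R^d)$. For $\psi\in\E_p$, the commutator $[\varphi,\A_\psi]$ is compact on $L^p$. The operator $\varphi\A_{1/(1+\rho)}$ is also compact on $L^p$.
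\end{lemma}

\begin{proof}
By approximation we may assume that $\psi$ is smooth and that $\hat\varphi\in C_c^\infty$. On the Fourier side the operators have the kernels $\hat\varphi(\xi-\eta)(\psi(\eta)-\psi(\xi))$ and $\hat\varphi(\xi-\eta)/(1+\rho(\eta))$. Both are bounded, vanish for large $|\xi-\eta|$, and tend to zero as $|\xi|\to\infty$. By the Schur test, the operators are norm limits of Hilbert--Schmidt operators on $L^2$. They are bounded on every $L^p$, $1<p<\infty$, so Krasnosel'skii's interpolation theorem gives compactness on $L^p$.
\end{proof}

The next proposition is a fibrewise localisation principle. A representation by $L^{s}_{w*}$ functions with values in $(C^d)'$ is given in \cite[Theorem 9]{MM}. Here we keep the multiplier norm and allow a singular measure in $x$.

\begin{proposition}\label{fibres}
Assume {\rm(A1)--(A3)} with $\uu=\vv=0$ and $p\le q$, and put $p_0=\min\{p,2\}$. After passing to a subsequence, there are a finite measure $\nu\ge0$, absolutely continuous if $t<\infty$, and $N\times N$ matrices $\mu_x$ with entries in $\E_{p_0}'$, such that
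\begin{equation}\label{defect}
\lim_{r\to\infty}\int\varphi\,\fq(x;\uu_r,\vv_r)\,dx=\int\varphi\,\langle\tr(Q(x)\mu_x),1\rangle\,d\nu(x),\qquad\varphi\in C_c(\R^d).
\end{equation}
Moreover, with $a_x=A(x,\cdot)/\rho$ and $b_x=B(x,\cdot)/\rho$,
\begin{equation}\label{loc}
a_x\mu_x=0,\qquad\mu_xb_x^*=0\qquad\text{for $\nu$-a.e. }x.
\end{equation}
\end{proposition}

\begin{proof}
The sequence $|\uu_r|^{p_0}+|\vv_r|^{p_0'}$ is bounded in $L^1$. By separability, we can choose a subsequence along which it converges weakly-$*$ to a measure $\nu$, and along which
\[
\mu(\varphi,\psi)=\lim_{r\to\infty}\int\varphi\,(\A_\psi\uu_r)\,\vv_r^*\,dx
\]
exists for all $\varphi\in C_c(\R^d)$ and $\psi\in\E_{p_0}$. Lemma \ref{comm} lets us move the factor $|\varphi|^{1/p_0}$ of $\varphi$ inside $\A_\psi$. The H\"older inequality then yields
\[
|\mu(\varphi,\psi)|\lesssim\|\psi\|_{M_{p_0}}\int|\varphi|\,d\nu .
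\]
Apply the Radon--Nikodym theorem for $\psi$ in a countable dense $(\mathbf Q+i\mathbf Q)$-subspace of $\E_{p_0}$, discard one null set, and extend by continuity. This gives uniformly bounded functionals $\mu_x$ with $\mu(\varphi,\psi)=\int\varphi\langle\mu_x,\psi\rangle\,d\nu$.

Suppose now that $\psi$ belongs to all the algebras $\E_{\tilde p}$, $1<\tilde p<\infty$. If $t<\infty$, then $|\mu(\varphi,\psi)|\le C_\psi\|\varphi\|_t$, so the measure $\langle\mu_x,\psi\rangle\nu$ is an $L^{t'}$ function. Such $\psi$ are dense. Thus $\mu_x=0$ almost everywhere for the singular part of $\nu$, and we discard this part. For any $t$ we have
\begin{equation}\label{inside}
\lim_{r\to\infty}\int\varphi_1\A_\psi(\varphi_2\uu_r)\,\vv_r^*\,dx=\int\varphi_1\varphi_2\langle\mu_x,\psi\rangle\,d\nu
\end{equation}
if one of $\varphi_1,\varphi_2$ is continuous and the other is as in (A2). Indeed, only their values on a fixed compact set matter. For continuous functions \eqref{inside} follows from Lemma \ref{comm}. For $t<\infty$, both sides are continuous in the $L^t$ norm of either factor, uniformly in $r$. Taking $\psi=1$ we get \eqref{defect}.

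Since $A_\gamma\uu_r\rightharpoonup0$ in $L^{q'}$, assumption (A3) gives
\[
\sum_\gamma\A_{\psi_\gamma\rho/(1+\rho)}(A_\gamma\uu_r)\to0\quad\text{in }L^{p_1}.
\]
Apply $\A_\psi$ with $\psi$ smooth and invariant, and integrate against $\varphi\vv_r^*$, which is bounded in $L^{p_1'}$. By Lemma \ref{comm}, we may replace $\rho/(1+\rho)$ by $1$ in the limit. Now \eqref{inside} gives $\int\varphi\langle a_x\mu_x,\psi\rangle\,d\nu=0$. Letting $\psi$ run through a countable dense set, we obtain the first relation in \eqref{loc}. The second follows in the same way from the constraint on $\vv_r$, after taking adjoints.
\end{proof}

We turn to the estimate which produces the exponent $p_*$. Write $\xi=(\xi',\xi'')\in\R^{d-\kappa}\times\R^\kappa$, $1\le\kappa<d$. Let $\phi$ be a smooth $\R^\kappa$-valued function near $\xi_0'$, let $\xi_0=(\xi_0',\phi(\xi_0'))\ne0$, and put
\[
h(\xi)=\xi''-\phi(\xi').
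\]
We assume that, for some unit vector $\omega_0\in\R^\kappa$ and some integer $\ell$,
\begin{equation}\label{rank}
\operatorname{rank}\nabla^2(\omega\cdot\phi)(\xi')=\ell\ \text{ for all $(\omega,\xi')$ near $(\omega_0,\xi_0')$},\qquad\ell+\kappa\le n .
\end{equation}

\begin{proposition}\label{mult}
Let $1<p\le2$ and $p\ge p_*$. There are neighbourhoods $U$ of $\xi_0$ and $V$ of $\omega_0$ with the following property. If $\zeta\in C_c^\infty(U)$, $\hat\beta\in C_c^\infty(V)$ and $\beta(0)=0$, then
\[
m_J=\zeta\sum_{j=J+1}^{2J}2^{-j}\beta(2^jh)\qquad\text{satisfies}\qquad\|m_J^\natural\|_{M_p}\le CJ^{1/p},
\]
with $C$ independent of the integer $J\ge1$.
\end{proposition}

Kernel estimates of the kind in Step 1 below come from the study of spectral synthesis on hypersurfaces of constant relative nullity \cite{Mul,Guo}. The density decomposition in Step 3 adapts the method of Heo, Nazarov and Seeger \cite{HNS,HNS2}, as does the idea of gaining a power of the side of a cube. The use of the sharp function in Step 4 follows Seeger \cite{See}.

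\begin{proof}
The case $p=2$ is trivial. So let $s=1/p-1/2\in(0,1/2)$. Throughout, $M$ is an arbitrarily large exponent and $J<j\le2J$.

\emph{Step 1: the kernels.} Let $\chi(\xi)=\chi_1(\xi')\chi_2(\xi'')$ be a cutoff with small support, $0\le\chi\le1$, equal to one on a ball $U\ni\xi_0$ which stays away from the origin. Let $V$ be a small ball around $\omega_0$. For $\tau\in\R$ and $\omega\in V$, let $k_{\tau,\omega}$ be the inverse Fourier transform of $\chi e^{2\pi i\tau\omega\cdot h}$:
\[
k_{\tau,\omega}(x)=\check\chi_2(x''+\tau\omega)\int\chi_1(\xi')e^{2\pi i(x'\cdot\xi'-\tau\omega\cdot\phi(\xi'))}\,d\xi'.
\]
We claim that
\begin{equation}\label{kernel}
|k_{\tau,\omega}(x)|\lesssim(1+|\tau|)^{-\ell/2}\big(1+\dist(x,\tau\Sigma_\omega)\big)^{-M}.
\end{equation}
Here $\Sigma_\omega\subset\{x''=-\omega\}$ is the image of a fixed closed ball in $\R^\ell$ under a map which is smooth jointly with the parameter $\omega$.

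We may assume $|\tau|\ge1$. Put $\Phi=\omega\cdot\phi$ and rotate the coordinates so that $\xi'=(y,z)$, $y\in\R^\ell$, with $\Phi_{yy}$ invertible. Write $x'=\tau(X,Y)$. For $X$ in a small closed ball $O$, the equation $\Phi_y=X$ has a unique local solution $y(X,z,\omega)$. We take $\supp\chi_1$ and $V$ so small that $\Phi_y$ stays in the middle half of $O$. If $X\notin O$, integration by parts bounds the integral by $C(|\tau|+|x'|)^{-M}$, which suffices. If $X\in O$, stationary phase in $y$ turns the integral into
\[
|\tau|^{-\ell/2}\int e^{2\pi i\tau(g(X,z,\omega)+Y\cdot z)}c(z)\,dz .
\]
Here $g$ is the critical value of $X\cdot y-\Phi$, and $c$ stays in a bounded subset of $C_c^\infty$ as $\tau,X,\omega$ vary. By \eqref{rank},
\[
g_{zz}=-\big(\Phi_{zz}-\Phi_{zy}\Phi_{yy}^{-1}\Phi_{yz}\big)=0 .
\]
So $g$ is affine in $z$, and the last integral is $O((1+|\tau||Y+g_z(X,\omega)|)^{-M})$. This proves \eqref{kernel} with $\Sigma_\omega=\{(X,-g_z(X,\omega),-\omega):X\in O\}$. If $y$ or $z$ is absent, the corresponding integration is omitted.

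For $0<\eps\le1$, the set $\Sigma_\omega$ is covered by $O(\eps^{-\ell})$ balls of radius $\eps$. Since $\ell+\kappa\le n$, the set $\Sigma=\bigcup_{\omega\in V}\Sigma_\omega$ is covered by $O(\eps^{-n})$ such balls. The first fact and \eqref{kernel} give
\begin{equation}\label{tail}
\int_{\dist(x,2^j\Sigma_\omega)>R}|k_{2^j,\omega}(x)|\,dx\lesssim2^{j\ell/2}R^{-M},\qquad R\ge1 .
\end{equation}
Let $T_j$ have the symbol $\chi\beta(2^jh)$. Its kernel is $\int\hat\beta(\omega)k_{2^j,\omega}\,d\omega$. As $\beta(0)=0$, the sum $\sum_j|\beta(2^jh)|$ is bounded. Hence the Cauchy--Schwarz inequality gives
\begin{equation}\label{orth}
\Big\|\sum_jT_jf_j\Big\|_2^2\lesssim\sum_j\int w_j|\hat f_j|^2\,d\xi,\qquad w_j=\frac{\chi}{1+4^j(\omega_0\cdot h)^2}\le1 .
\end{equation}

Let $1\le L\le2^J$, and let $\Pi$ run through a grid of cubes of side $L$. In Steps 2 and 3 we show that $T=\sum_j2^{-j}T_j$ satisfies, for some $\eps>0$,
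\begin{equation}\label{single}
\|Tf\|_p\lesssim L^{-\eps}J^{1/p}\Big(\sum_\Pi|\Pi|\,c_\Pi^p\Big)^{1/p},\qquad c_\Pi=\|f\|_{L^\infty(\Pi)} .
\end{equation}
Write $f=\sum c_\Pi a_\Pi$ with $|a_\Pi|\le1_\Pi$. We keep the $a_\Pi$ fixed and consider $f_j=\sum_\Pi c_{j,\Pi}a_\Pi$ for arbitrary scalars $c_{j,\Pi}$.

\emph{Step 2: the case $\ell s\le1$.} The $L$-neighbourhood of $\Pi+2^j\Sigma_\omega$ has measure $O((2^j/L)^\ell|\Pi|)$. Use the Cauchy--Schwarz inequality and the Plancherel theorem on this set, and \eqref{tail} outside it. This gives $\|k_{2^j,\omega}*a_\Pi\|_1\lesssim(2^j/L)^{\ell/2}|\Pi|$, and hence the same bound for $\|T_ja_\Pi\|_1$. Complex interpolation with change of weights between this bound and \eqref{orth} yields
\[
\Big\|\sum_jT_jf_j\Big\|_p\lesssim\Big(\sum_{j,\Pi}(2^j/L)^{\ell sp}|\Pi|\,|c_{j,\Pi}|^p\Big)^{1/p}.
\]
Take $c_{j,\Pi}=2^{-j}c_\Pi$. Since $2^{-j}(2^j/L)^{\ell s}\le L^{-1}$, we get \eqref{single}.

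\emph{Step 3: the case $\ell s>1$.} Now $\ell\ge3$. We prove, for every $p$ with $1/\ell<s<1/2$ and some $\eps=\eps(p)>0$, that
\begin{equation}\label{weighted}
\Big\|\sum_j2^{j(n+1)/2}T_jf_j\Big\|_p\lesssim L^{-\eps}\Big(\sum_{j,\Pi}2^{jn}|\Pi|\,|c_{j,\Pi}|^p\Big)^{1/p}.
\end{equation}
The choice $c_{j,\Pi}=2^{-j(n+3)/2}c_\Pi$ then gives \eqref{single}, because $p\ge p_*$ means that $n/p\le(n+3)/2$.

The range of $p$ in \eqref{weighted} is open. By real interpolation it is therefore enough to treat finitely supported $c_{j,\Pi}\in\{0,1\}$. Then $|f_j|\le1_{E_j}$, where $E_j$ is a finite union of cubes, and the sum on the right is $\mathcal N=\sum_j2^{jn}|E_j|$. Denote balls by $\mathrm K(x,R)$ and put
\[
\Lambda_j(x)=\max_{1\le R\le2^j}R^{-1}|E_j\cap \mathrm K(x,R)| .
\]
Taking $R=L$, we see that $\Lambda_j\ge c_dL$ on $E_j$ for some $c_d>0$. For $\lambda=L,2L,4L,\dots$ set
\[
E_j^\lambda=\{x\in E_j:c_d\lambda\le\Lambda_j(x)<2c_d\lambda\},\qquad F_\lambda=\sum_j2^{j(n+1)/2}T_j(f_j1_{E_j^\lambda}).
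\]
It suffices to show that $\|F_\lambda\|_p\lesssim\lambda^{-\eps}\mathcal N^{1/p}$.

We first bound $F_\lambda$ in $L^2$. For $x\in E_j^\lambda$ and $R\ge1$,
\begin{equation}\label{dens}
|E_j^\lambda\cap \mathrm K(x,R)|\lesssim\lambda R(1+2^{-j}R)^d .
\end{equation}
For $R>2^j$, this follows by covering the set with balls of radius $2^j$ centred in $E_j^\lambda$. Next,
\[
w_j=\pi2^{-j}\int_\R e^{-2\pi2^{-j}|\tau|}\,\hat k_{\tau,\omega_0}\,d\tau .
\]
The part $|\tau|\le\lambda^{2/\ell}$ is a multiplier bounded by $C2^{-j}\lambda^{2/\ell}$. For $R\le|\tau|\le2R$, $R\ge1$, the quantity $1+\dist(x,\tau\Sigma_{\omega_0})$ dominates both $1+|x''+\tau\omega_0|$ and a constant multiple of $1+|x|/R$. By \eqref{kernel}, this range of $\tau$ contributes a kernel bounded by
\[
C2^{-j}e^{-2^{-j}R}R^{-\ell/2}(1+|x|/R)^{-M}.
\]
By \eqref{dens} and the Schur test, its norm on $L^2(E_j^\lambda)$ is $O(2^{-j}\lambda R^{1-\ell/2})$. The sum over $R=2^i\lambda^{2/\ell}$, $i\ge0$, is again $O(2^{-j}\lambda^{2/\ell})$. So \eqref{orth} gives
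\begin{equation}\label{L2}
\|F_\lambda\|_2\lesssim\lambda^{1/\ell}\mathcal N^{1/2}.
\end{equation}

By the Vitali lemma, $E_j^\lambda$ is covered by balls $\mathrm K(x_i,5R_i)$ with $1\le R_i\le2^j$ and $\sum_iR_i\lesssim|E_j|/\lambda$. Fix a small $\vartheta>0$. The $\lambda^\vartheta$-neighbourhood of $\mathrm K(x_i,5R_i)+2^j\Sigma$ has measure at most
\[
C(2^j/R_i)^n(\lambda^\vartheta R_i)^d\le C\lambda^{\vartheta d}2^{jn}R_i ,
\]
since $d-n\le1$. The union $\Omega$ of these neighbourhoods over all $i$ and $j$ thus has measure $O(\lambda^{\vartheta d-1}\mathcal N)$. Therefore
\[
\|F_\lambda\|_{L^p(\Omega)}\le|\Omega|^s\|F_\lambda\|_2\lesssim\lambda^{(\vartheta d-1)s+1/\ell}\mathcal N^{1/p},
\]
and the exponent of $\lambda$ is negative for small $\vartheta$. Outside $\Omega$, \eqref{tail} and $\ell\le n-1$ give $\|F_\lambda\|_{L^1(\Omega^c)}\lesssim\lambda^{-M}\mathcal N$. Together with \eqref{L2} and $\|F\|_p\le\|F\|_1^{2s}\|F\|_2^{1-2s}$, this gives $\|F_\lambda\|_{L^p(\Omega^c)}\lesssim\lambda^{-1}\mathcal N^{1/p}$. Thus \eqref{weighted} holds.

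\emph{Step 4: summing the dilates.} For $l\in\Z$ let $\Delta_l=\delta_{2^l}[-1,1]^d$, and let $O_lG(x)$ be the mean of $|G(y)-G(z)|$ over $y,z\in x+\Delta_l$. Let $\mathcal M$ be the maximal operator for the boxes $x+\Delta_l$. These boxes make $\R^d$ a space of homogeneous type. So $\mathcal M$ is bounded on $L^{\tilde p}$ for $\tilde p>1$, and the Fefferman--Stein inequality \cite{FS,Mar} holds:
\begin{equation}\label{FS}
\|G\|_{p'}\lesssim\big\|\sup_lO_lG\big\|_{p'},\qquad G\in L^{p'}.
\end{equation}

Let $\mathbb E_L$ be the operator of averaging over the cubes $\Pi$. By duality, \eqref{single} gives $\|\mathbb E_L|T^*g|\,\|_{p'}\lesssim L^{-\eps}J^{1/p}\|g\|_{p'}$. We deduce that for any fixed $C_0$ there is $\eps>0$ with
\begin{equation}\label{oscill}
\|O_lT^*g\|_{p'}\lesssim2^{-\eps|l|}J^{1/p}\|g\|_{p'},\qquad-\infty<l\le C_0J .
\end{equation}
For $l\ge0$, take $L=\min\{2^{l/\max\alpha_k},2^J\}$ and bound $O_lT^*g(x)$ by a multiple of the mean of $\mathbb E_L|T^*g|$ over $x+2\Delta_l$. For $l<0$, use that $T^*g$ has its spectrum in a fixed compact set. Its gradient on $x+\Delta_0$ is then bounded by $C\big((1+|\cdot|)^{-d-1}*\mathbb E_1|T^*g|\big)(x)$, while $\Delta_l$ has diameter $O(2^{l/\max\alpha_k})$.

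Let $S_k$ have the symbol $\overline{m_J}\circ\delta_{2^{-k}}$, and let $g_k=\A_{\bar\zeta\circ\delta_{2^{-k}}}g$. Interpolation between $L^2$ and $L^\infty$ gives $\sum_k\|g_k\|_{p'}^{p'}\lesssim\|g\|_{p'}^{p'}$. For a finite sum $G=\sum_kS_kg$ we have
\[
\sup_iO_iG\le\sum_{l\le C_0J}\Big(\sum_k(O_{l-k}S_kg)^{p'}\Big)^{1/p'}+\sup_iO_i\Big(\sum_{k>C_0J-i}S_kg\Big).
\]
By \eqref{oscill} and scaling, $\|O_{l-k}S_kg\|_{p'}\lesssim2^{-\eps|l|}J^{1/p}\|g_k\|_{p'}$. So the first term has $L^{p'}$ norm $O(J^{1/p}\|g\|_{p'})$.

For a suitable $C_0$, the second term is at most $C(\mathcal M|g|^2)^{1/2}$. By scaling, it is enough to check this for $i=0$. The part of $g$ in $x+2\Delta_0$ is handled by the Plancherel theorem, since the symbol of the sum is uniformly bounded. For the rest, note that $|\check m_J(y)|\lesssim4^{JM}(1+|y|)^{-M}$. For a fixed large $M$, the kernel of $S_k$ is therefore $O(4^{JM}2^{-k}\rho(y)^{-d_\alpha-1})$. With $C_0=2M$, the sum over $k>C_0J$ is $O(\rho(y)^{-d_\alpha-1})$, and this part is bounded by $C\mathcal Mg(x)$.

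Since $p'>2$, \eqref{FS} and duality give $\|\sum_{k\in\Z}m_J\circ\delta_{2^{-k}}\|_{M_p}\lesssim J^{1/p}$. Finally, $m_J^\natural=\int_1^2\sum_km_J\circ\delta_{2^{-k}\tau}\,d\tau/\tau$, and dilations preserve the $M_p$ norm.
\end{proof}

We can now show that the standard consistency condition controls each fibre.

\begin{proposition}\label{frozen}
Let $1<p\le2$ and $p\ge p_*$. Let $A_\gamma,B_\gamma,Q$ be constant matrices satisfying \eqref{cons}, and put $a=\sum A_\gamma\psi_\gamma$, $b=\sum B_\gamma\psi_\gamma$. If a matrix $\mu$ with entries in $\E_p'$ satisfies $a\mu=0$ and $\mu b^*=0$, then $\tr(Q\mu)=0$.
\end{proposition}

\begin{proof}
We regard elements of $\E_p'$ as distributions on $\R^d\setminus\{0\}$ through $\zeta\mapsto\langle\mu,\zeta^\natural\rangle$. This identification is injective. It respects multiplication by an invariant symbol wherever that symbol is smooth. Suppose that the support $S$ of $\sigma=\tr(Q\mu)$ is not empty. Note that $S$ is invariant under all $\delta_\tau$.

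First we remove the singularities of the fractional powers. Take a point of $S$ with the largest number of nonzero coordinates, and let $I$ index its zero coordinates. In a small neighbourhood $U_0$ of this point the other coordinates do not vanish, so $S\cap U_0$ lies in $H=\{\xi_k=0,\ k\in I\}$. By \eqref{flat}, we can replace $\mu$ by a weak-$*$ limit point of $\mu\prod_{k\in I}\theta_{k,\eps}$ as $\eps\to0$. This preserves the relations $a\mu=0$ and $\mu b^*=0$, and does not change $\sigma$ in $U_0$. By \eqref{flat} again, we now have $\psi_\gamma\mu=\overline{\psi_\gamma}\mu=0$ whenever $\gamma_k>0$ for some $k\in I$. Delete these terms from $a$ and $b$. The new symbols are real analytic in $U_0$ and agree with the old ones on $H$.

Next we choose a regular point of $S$. Consider the real analytic submanifolds $Z\subset H\cap U_0$ such that $\emptyset\ne S\cap U_1\subset Z$ for some open $U_1\subset U_0$. Take one of least dimension. This dimension is positive, by the invariance of $S$. After shrinking and permuting the coordinates, $Z$ is a graph $\xi''=\phi(\xi')$ over a ball, of some codimension $\kappa\ge0$. It has the following property:
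\begin{equation}\label{unique}
\text{a real analytic function on $Z$ which vanishes on $S\cap U_1$ vanishes on $Z$.}
\end{equation}
Otherwise, some derivative of its real or imaginary part would vanish on $S\cap U_1$ and have nonzero gradient at a point of that set. The zero set of this derivative near that point would contradict the minimality of $Z$.

If $\kappa\ge1$, let $\ell$ be the largest rank of $\nabla^2(\omega\cdot\phi)(\xi')$ over all $\omega$ and $\xi'$, and let it be attained for a unit vector $\omega_0$. For each of $a|_Z$, $b|_Z$ and (if $\kappa\geq1$) $\nabla^2(\omega_0\cdot\phi)$, choose a minor of the largest size which is not identically zero, an empty minor being $1$. Apply \eqref{unique} to their product. We obtain a point $\xi_0\in S\cap U_1$ near which $a|_Z$ and $b|_Z$ have constant ranks and the first part of \eqref{rank} holds.

Clearly $\ell+\kappa\le d$. If all $\alpha_k$ are equal, then $S$ is a cone. So $\phi-\xi'\cdot\nabla\phi$ vanishes on $S\cap U_1$, and by \eqref{unique} it vanishes identically. It follows that $\xi_0'\ne0$ and that $\nabla^2(\omega\cdot\phi)\,\xi'=0$. Hence $\ell+\kappa\le d-1$ in this case, and \eqref{rank} holds in full.

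Denote Moore--Penrose inverses by ${}^+$. The matrices
\[
X=Qa^+,\qquad Y=(b^*)^+Q(\mathrm{Id}-a^+a)
\]
are smooth on $Z$ near $\xi_0$. Condition \eqref{cons} says that $Q$ maps $\ker a$ into the range of $b^*$, so $Q=Xa+b^*Y$ on $Z$. Extend $X$ and $Y$ independently of $\xi''$. By Taylor's formula, $Q=Xa+b^*Y+\sum_{i=1}^\kappa h_iR_i$ near $\xi_0$, with smooth matrices $R_i$. Since $\tr(Xa\mu)=0$ and $\tr(b^*Y\mu)=\tr(Y\mu b^*)=0$, we have
\begin{equation}\label{ideal}
\sigma=\sum_{i=1}^\kappa h_i\tr(R_i\mu)\quad\text{near }\xi_0 .
\end{equation}
For $\kappa=0$ this already contradicts $\xi_0\in S$.

For $\kappa\ge1$, take $V$ from Proposition \ref{mult}. Let $M$ be the order of $\sigma$ near $\xi_0$. Choose $\Theta$ with $\hat\Theta\in C_c^\infty(V)$ and $\Theta(y)=1+O(|y|^{M+1})$. This prescribes finitely many moments of $\hat\Theta$, which is possible because the monomials are linearly independent on $V$. Put $\beta_i(y)=y_i\Theta(y)$.

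A distribution of order $M$ annihilates every test function whose derivatives up to order $M$ vanish on its support \cite[Theorem 2.3.3]{Hor}. So, for $\zeta$ supported close to $\xi_0$ and for every $j$, \eqref{ideal} gives
\[
\langle\sigma,\zeta\rangle=\langle\sigma,\zeta\,\Theta(2^jh)\rangle=\sum_{i=1}^\kappa\big\langle\tr(R_i\mu),\,\zeta\,2^{-j}\beta_i(2^jh)\big\rangle .
\]
Sum over $J<j\le2J$, and apply Proposition \ref{mult} with the entries of $\zeta R_i$ as cutoffs. We get $J|\langle\sigma,\zeta\rangle|\le CJ^{1/p}$ for all $J$. Since $p>1$, $\sigma$ vanishes near $\xi_0$. This is a contradiction.
\end{proof}

The main theorem follows.

\begin{theorem}\label{main}
Let $1<p,q<\infty$, $1/p+1/q\le1$ and $\min\{p,q\}\ge p_*$, with $p_*$ from \eqref{pstar}. Assume {\rm(A1)--(A3)} and the standard consistency condition \eqref{cons}. Then
\[
\fq(x;\uu_r,\vv_r)\rightharpoonup\fq(x;\uu,\vv)\quad\text{in }\mathcal D'(\R^d).
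\]
\end{theorem}

\begin{proof}
By symmetry we may assume $p\le q$. The sequences $(\uu_r-\uu)$ and $(\vv_r-\vv)$ again satisfy (A1) and (A3). The terms $\fq(x;\uu_r-\uu,\vv)$ and $\fq(x;\uu,\vv_r-\vv)$ tend to zero in $\mathcal D'$. So we may also assume $\uu=\vv=0$.

Apply Proposition \ref{fibres} to an arbitrary subsequence. For $\nu$-almost every $x$, both \eqref{cons} and \eqref{loc} hold. Since $p_0=\min\{p,2\}\ge p_*$, Proposition \ref{frozen} gives $\tr(Q(x)\mu_x)=0$ for these $x$. Thus the limit in \eqref{defect} is zero. As the subsequence was arbitrary, the whole sequence converges.
\end{proof}

\begin{remark}
In the setting of Theorem \ref{MMthm}, it follows that \eqref{strong} holds automatically, with equality, under (A3), \eqref{cons} and $\min\{p,q\}\ge p_*$. Nothing is gained by replacing \eqref{cons} with a sign condition, because the constraint on $\me$ is invariant under $\me\mapsto-\me$.
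\end{remark}

\section{Counterexamples}

Both examples have constant coefficients, $B=0$ and $\Gamma=\{\alpha_1e_1,\dots,\alpha_de_d\}$. So only $(\uu_r)$ is constrained, as in Theorem \ref{MMthm}. We first describe how to produce such systems.

Let $D_k=(2\pi i)^{-\alpha_k}\pa_{x_k}^{\alpha_k}$, with symbol $z_k(\xi)$. Then $z_k(\xi)=\xi_k^{\alpha_k}$ for $\xi_k>0$, and $z(\xi)\ne0$ for $\xi\ne0$. Let $\mathbf P(z)=\sum\mathbf P_\beta z^\beta$ be a matrix and $\mathbf p(z)=\sum\mathbf p_\beta z^\beta$ a row of homogeneous polynomials of the same degree $l\ge1$. Suppose that, for all $z\in\C^d$ and all vectors $c$,
\begin{equation}\label{imp}
\mathbf P(z)c=0\quad\Longrightarrow\quad\mathbf p(z)c=0 .
\end{equation}
For a family of vectors $\uu=(u_\beta)_{|\beta|=l}$, put $\mathbf M\uu=\sum\mathbf P_\beta u_\beta$ and $\mathbf m\uu=\sum\mathbf p_\beta u_\beta$.

\begin{lemma}\label{system}
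Let $\LL_A\uu$ consist of the expressions
\begin{equation}\label{sys}
D_ku_{\beta+e_j}-D_ju_{\beta+e_k}\quad(|\beta|=l-1),\qquad D_k\mathbf M\uu,\qquad 1\le j,k\le d.
\end{equation}
Then the form $\fq(\ml,\me)=(\mathbf m\ml)\,\overline{\eta_1}$ satisfies \eqref{cons} with $B=0$.
\end{lemma}

\begin{proof}
Let $A(\xi)\ml=0$ and $z=z(\xi)$, with $z_k\ne0$. The first group of equations gives $\lambda_\beta=z^\beta c$ with $c=\lambda_{le_k}/z_k^l$. The second gives $\mathbf P(z)c=0$. Hence $\mathbf m\ml=\mathbf p(z)c=0$.
\end{proof}

For $\uu=(D^\beta\Psi)_{|\beta|=l}$, the first group in \eqref{sys} vanishes, $\mathbf M\uu=\mathbf P(D)\Psi$ and $\mathbf m\uu=\mathbf p(D)\Psi$.

The first example is a concentration. It uses a transversal derivative of a surface measure, as in Schwartz's counterexample to spectral synthesis \cite{Sch}.

\begin{theorem}\label{conc}
Let $d$ and $\alpha$ be arbitrary, and let $1/p+1/q=1$ with $1<\min\{p,q\}<p_*$. Then there are constant coefficients and sequences which satisfy {\rm(A1)--(A3)} and \eqref{cons}, but not \eqref{goal}.
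\end{theorem}

\begin{proof}
By symmetry we may assume $q<p_*$. Then $n\ge4$ and $s=1/2-1/p>3/(2n)$.

Choose an integer $l$ with $a_k=l\alpha_k>1$ for all $k$. Choose nonzero real $c_k$ with $\sum c_k=0$ and, unless all $\alpha_k$ are equal, with $\sum c_ka_k/(a_k-1)\ne0$. Put $P(z)=\sum c_kz_k^l$. Near $(1,\dots,1)$, the function $P(z(\xi))=\sum c_k\xi_k^{a_k}$ is a nonvanishing smooth multiple of some $h=\xi_d-\phi(\xi')$.

At that point, $\nabla^2\phi$ has the same rank as the restriction of the nondegenerate form $\operatorname{diag}(c_ka_k(a_k-1))$ to the hyperplane orthogonal to $(c_ka_k)_k$. This rank is at least $d-2$. It equals $d-1$ when $\sum c_ka_k/(a_k-1)\ne0$. So it is at least $n-1$ in both cases.

Take $0\ne\chi\in C_c^\infty(\R^{d-1})$ supported close to $(1,\dots,1)$, and put
\[
\Psi(x)=x_d\int\chi(\xi')e^{2\pi i(x'\cdot\xi'+x_d\phi(\xi'))}\,d\xi'.
\]
As a function of $x'$, the integral has constant $L^2$ norm. By stationary phase in $n-1$ variables, its $L^\infty$ norm is $O((1+|x_d|)^{-(n-1)/2})$. Hence
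\[
\|\Psi(\cdot,x_d)\|_p\lesssim(1+|x_d|)^{1-(n-1)s}.
\]
The inequality $ns>3/2$ is equivalent to $(n-1)s-1>1/p$, so $\Psi\in L^p(\R^d)$.

The transform $\hat\Psi$ is a nonzero multiple of $\chi(\xi')\delta'(h)$. It has compact support, near which $z$ is smooth. Therefore all $D^\beta\Psi$ lie in $L^p$, and
\[
P(D)^2\Psi=0,\qquad W:=D_1^lP(D)\Psi\ne0 .
\]
Apply Lemma \ref{system} to $\mathbf P=P^2$ and $\mathbf p=z_1^lP$. The function $\mathbf U=(D^\beta\Psi)_{|\beta|=2l}$ satisfies $\LL_A\mathbf U=0$ and $\mathbf m\mathbf U=W$. Let $\mathbf V=(|W|^{p-2}W,0,\dots,0)\in L^q$. With $\varphi\in C_c^\infty(\R^d)$ equal to one near zero, set
\[
\uu_r(x)=\varphi(x)r^{d_\alpha/p}\mathbf U(\delta_rx),\qquad\vv_r(x)=\varphi(x)r^{d_\alpha/q}\mathbf V(\delta_rx).
\]
These sequences tend weakly to zero in $L^p$ and $L^q$. The function $\uu_r$ differs from an exact solution by $o(1)$ in $L^p$, so $\LL_A\uu_r\to0$ in $W^{-\alpha;p}$. But $\fq(\uu_r,\vv_r)$ converges to $\|W\|_p^p$ times the Dirac mass at the origin.
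\end{proof}

The second example is an oscillation, so no integrability of $(\vv_r)$ can remove it. Until the end of the next lemma, the norms of periodic functions are taken with respect to normalised measure, and $e(y)=e^{2\pi iy}$. On $(\R\times\R^m)^4$, with variables $(t_\iota,y_\iota)$, $\iota=1,\dots,4$, consider the Schr\"odinger operators
\[
L_\iota=\frac1{2\pi i}\pa_{t_\iota}+\frac1{4\pi^2}\Delta_{y_\iota}.
\]
In $L^2$, their common kernel is orthogonal to the sum of their ranges. We show that for $p<2$ the two can nearly meet, with bounded preimages. The tool is the Talbot effect \cite{BK}: a periodic solution can be strongly concentrated at rational times, and is then small in $L^p$. We move mass in one pair of time variables while the other pair stays at such times.

\begin{lemma}\label{talbot}
Let $1<p<2$, $s=1/p-1/2$ and $(m+2)s>3$. For every integer $J\ge1$ there are functions $w,f_1,\dots,f_4$ on $(\R\times\R^m)^4$, with common periods and with spectra in a compact set independent of $J$, such that
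\[
L_\iota w=0\quad(\iota=1,\dots,4),\qquad\|w\|_1\ge c,\qquad\|w\|_p+\sum_\iota\|f_\iota\|_p\le C,
\]
and $\|w-\sum_\iota L_\iota f_\iota\|_p\to0$ as $J\to\infty$. The constants $c,C>0$ do not depend on $J$.
\end{lemma}

\begin{proof}
Let $R=2^J$. Fix $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1/2,1/2]$. The function
\[
F(t,y)=R^{-1/2}\sum_{k\in\Z}\chi(k/R)\,e\big(ky/R+k^2t/R^2\big)
\]
has period $R^2$ in $t$ and $R$ in $y\in\R$. The norm $\|F(t,\cdot)\|_2$ is independent of $t$ and comparable to $1$. The numbers $k_1+k_2$ and $k_1^2+k_2^2$ determine $\{k_1,k_2\}$, which gives the classical bound $\|F\|_4\lesssim1$ (cf.\ \cite{Zyg}). By the H\"older inequality, $\|F\|_1\gtrsim1$.

Let $t=R^2a/b+\tau$, with integers $a$ and $b\ge1$, and $0\le\tau\le1$. Expand the $b$-periodic sequence $e(ak^2/b)$ as $\sum_{\nu=0}^{b-1}c_\nu e(\nu k/b)$. Then $\sum|c_\nu|^2=1$ and
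\[
F(t,y)=\sum_\nu c_\nu F(\tau,y+R\nu/b).
\]
The Poisson summation formula gives $\|F(\tau,\cdot)\|_1\lesssim R^{-1/2}$, so $\|F(t,\cdot)\|_1\lesssim(b/R)^{1/2}$. Interpolating with the $L^2$ norm, we get
\begin{equation}\label{focus}
\|F(R^2a/b+\tau,\cdot)\|_p\lesssim(b/R)^s,\qquad0\le\tau\le1 .
\end{equation}

Fix $0\le j\le J$. The points $R^2a/b$, with $a/b$ reduced and $b\le2^{-j}R$, cut the circle $\R/R^2\Z$ into intervals $I$. If $b,b'$ are the denominators at the ends of $I$, the elementary properties of Farey fractions give $|I|=R^2/(bb')$ and $b+b'>2^{-j}R$. Thus $1\le|I|\le2^{j+1}R/\min\{b,b'\}$. For $0<\vartheta<2$ it follows that
\begin{equation}\label{farey}
R^{-2}\sum_I|I|^\vartheta\lesssim R^{-2}\sum_{b\le2^{-j}R}b\,(2^jR/b)^\vartheta\lesssim4^{j(\vartheta-1)}.
\end{equation}

On each $I$, let $\lambda=|I|$, and let $g$ be $|I|$ on the first unit subinterval and zero on the rest. Let $H$ be the primitive of $1-g$ which vanishes at the ends of all the intervals. Then $|H|\le\lambda$. Put $\Omega=\{(t_1,t_2):\lambda(t_1)\le\lambda(t_2)\}$ and
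\[
H_1=1_\Omega H(t_1),\qquad H_2=1_{\Omega^c}H(t_2),\qquad\tilde g=1_\Omega g(t_1)+1_{\Omega^c}g(t_2).
\]
The set $\Omega$ is a union of rectangles $I\times I'$, and $H$ vanishes at the ends of the intervals. So no boundary terms arise, and
\[
1=\pa_{t_1}H_1+\pa_{t_2}H_2+\tilde g
\]
in the sense of distributions. Also $|H_\iota|\le(\lambda(t_1)\lambda(t_2))^{1/2}$. Hence \eqref{farey}, with $\vartheta=1+p/2$ and $\vartheta=p$, gives
\[
\|H_\iota\|_p\lesssim4^j,\qquad\|g\|_p\lesssim4^{j(1-1/p)}=2^{j(1-2s)}.
\]

Define $G=\prod_{\iota=1}^2\prod_{k=1}^mF(t_\iota,y_{\iota k})$ on $(\R\times\R^m)^2$. Then $L_1G=L_2G=0$. With $U_j^\iota=2\pi iH_\iota G$ and $E_j=\tilde gG$ we obtain
\begin{equation}\label{split}
G=L_1U_j^1+L_2U_j^2+E_j,\qquad\|U_j^\iota\|_p\lesssim4^j,\qquad\|E_j\|_p\lesssim2^{j(1-(m+2)s)} .
\end{equation}
Here we used that $\|F(t,\cdot)\|_p\lesssim1$ for all $t$, and that $\|F(t,\cdot)\|_p\lesssim2^{-js}$ on $\supp g$ by \eqref{focus}.

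Now let $w=G\otimes G$, where the second factor depends on the variables with $\iota=3,4$. Then $L_\iota w=0$ and $\|w\|_p\lesssim1$. By the Jensen inequality, $\|w\|_1\ge\|F\|_1^{4m}\gtrsim1$. Put $E_{-1}=G$ and $U_{-1}^\iota=0$. Then
\[
w-E_J\otimes E_J=\sum_{j=0}^J\Big((E_{j-1}-E_j)\otimes E_{j-1}+E_j\otimes(E_{j-1}-E_j)\Big)=\sum_{\iota=1}^4L_\iota f_\iota,
\]
where, for $\iota=1,2$,
\[
f_\iota=\sum_{j=0}^J(U_j^\iota-U_{j-1}^\iota)\otimes E_{j-1},\qquad f_{\iota+2}=\sum_{j=0}^JE_j\otimes(U_j^\iota-U_{j-1}^\iota).
\]
By \eqref{split}, $\|f_\iota\|_p\lesssim\sum_j2^{j(3-(m+2)s)}\lesssim1$, and $\|E_J\otimes E_J\|_p\to0$.

Finally, convolve each $f_\iota$ with a fixed function whose Fourier transform is in $C_c^\infty$ and equals one on $[-1,1]^{4m+4}$. This convolution fixes $w$, commutes with each $L_\iota$, and is bounded on periodic $L^p$ uniformly in the periods.
\end{proof}

\begin{theorem}\label{osc}
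Let $\alpha=(1,\dots,1)$ and $1<p<2d/(d+24)$. There are a first order system $\LL_A$ and a form $\fq$, with constant coefficients and satisfying \eqref{cons} with $B=0$, and uniformly compactly supported sequences such that
\[
\uu_r\rightharpoonup0\ \text{ in }L^p,\qquad\LL_A\uu_r\to0\ \text{ in }W^{-1,p},\qquad\vv_r\overset{*}{\rightharpoonup}0\ \text{ in }L^\infty,
\]
while $\fq(\uu_r,\vv_r)\ge0$ and $\liminf_r\int\fq(\uu_r,\vv_r)\,dx>0$. Thus {\rm(A1)--(A3)} hold for every finite $q\ge p'$, and \eqref{goal} fails.
\end{theorem}

\begin{proof}
We have $s=1/p-1/2>12/d$, so $d\ge25$. Let $m=\lfloor(d-5)/4\rfloor$. Then $4m+5\le d$ and $(m+2)s\ge ds/4>3$. Name $4m+5$ of the coordinates $x_0$ and $(t_\iota,y_\iota)$, $\iota=1,\dots,4$. The periodic functions below do not depend on the remaining ones.

Put $P_\iota(z)=z_0z_{t_\iota}-\sum_{k=1}^mz_{y_{\iota k}}^2$. For $c=(c_0,\dots,c_4)$ define
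\[
\mathbf P(z)c=\Big(P_1c_0,\dots,P_4c_0,\ z_0^2c_0-\sum_\iota P_\iota c_\iota\Big),\qquad\mathbf p(z)c=z_0^2c_0 .
\]
If $\mathbf P(z)c=0$, multiplying the last entry by $c_0$ gives $z_0^2c_0^2=0$. So \eqref{imp} holds, and Lemma \ref{system} provides $\LL_A$ and $\fq$.

Take $w$ and $f_\iota$ from Lemma \ref{talbot} with $J=r$, and set
\[
\Psi=e(x_0)(w,f_1,\dots,f_4),\qquad\mathbf U_r=(D^\beta\Psi)_{|\beta|=2},\qquad\mathbf V_r=\big(e(x_0)w/|w|,0,\dots,0\big),
\]
with $w/|w|=0$ where $w=0$. Both $\mathbf U_r$ and $\mathbf V_r$ are periodic with mean zero. The spectra of the $\Psi$ lie in a fixed compact set, so the means of $|\mathbf U_r|^p$ are bounded. Since $P_\iota(D)(e(x_0)f)=e(x_0)L_\iota f$, the means of $|\mathbf M\mathbf U_r|^p$ tend to zero. Moreover, $\fq(\mathbf U_r,\mathbf V_r)=|w|$.

Fix a real $0\ne\varphi\in C_c^\infty(\R^d)$ and put
\[
\uu_r(x)=\varphi(x)\mathbf U_r(\Lambda_rx),\qquad\vv_r(x)=\varphi(x)\mathbf V_r(\Lambda_rx).
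\]
Keep $r$ fixed and let $\Lambda_r\to\infty$. Both functions tend weakly to zero. The integrals of $|\uu_r|^p$, $|\mathbf M\uu_r|^p$ and $\fq(\uu_r,\vv_r)$ tend to the corresponding means, multiplied by $\|\varphi\|_p^p$, $\|\varphi\|_p^p$ and $\|\varphi\|_2^2$. In the first group of \eqref{sys} only the terms with a derivative on $\varphi$ remain. They tend weakly to zero in $L^p$ with fixed support, hence strongly in $W^{-1,p}$. The second group is bounded in $W^{-1,p}$ by $C\|\mathbf M\uu_r\|_p$. So all the assertions hold if $\Lambda_r$ increases fast enough.
\end{proof}

\begin{remark}
Both examples can be put in the real symmetric form used in \cite{MM}. Separate real and imaginary parts. Since $\pa^\gamma$ commutes with conjugation, the real and imaginary parts of $\mathbf m$ vanish on the kernels of the symbol of the resulting real system. Then use the sequences $(\uu_r,0)$ and $(0,\vv_r)$, with the constraint acting on the first block, and the form
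\[
\big((\ml,\me),(\ml',\me')\big)\mapsto-\operatorname{Re}\big(\fq(\ml,\me')+\fq(\ml',\me)\big).
\]
Both sequences satisfy the same real system. The form is symmetric and vanishes whenever both arguments lie in the wave cone. Yet even the inequality in Theorem \ref{MMthm} fails.
\end{remark}

\begin{remark}\label{gap}
Theorems \ref{main} and \ref{conc} settle the case $1/p+1/q=1$. For first order systems and $1/p+1/q<1$, the standard consistency condition suffices if $\min\{p,q\}\ge2-6/(d+2)$, and does not suffice if $\min\{p,q\}<2-48/(d+24)$. So the admissible range extends below $2$ by an amount of exact order $1/d$. We leave open the exponents between these two bounds.
\end{remark}

\end{document}
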